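\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\rk}{\operatorname{rk}}

\title[Frobenius numbers in growing dimension]{On the tail of the limit distribution of Frobenius numbers in growing dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marklof showed that the normalized Frobenius number of $d$ large random integers has a limit distribution, and Str\"ombergsson found the leading term of its tail $\Psi_d(R)$ for fixed $d$. We prove an asymptotic formula for $\Psi_d(R)$ which is uniform in both $d$ and $R$, answering a question of Str\"ombergsson. It holds for $R\geq(d-1)!^{1/(d-1)}+C\log d$, a range which is optimal apart from the absolute constant $C$. The formula contains an explicit correction factor, which tends to $1$ as $d\to\infty$ exactly when $R/d^2\to\infty$. We also find the second term of the tail for fixed $d$. The main step is a sharp estimate for the probability that a random lattice fails to give a covering by a given convex body.
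\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq3$, and let $a_1,\ldots,a_d$ be positive integers without a common factor. We normalize their Frobenius number by taking the largest integer which is not a positive integer combination of them and dividing it by $(a_1\cdots a_d)^{1/(d-1)}$. Marklof \cite{Ma} proved that, when $(a_1,\ldots,a_d)$ is random in an expanding domain, the probability that this quotient exceeds $R$ tends to a limit $\Psi_d(R)$. To describe the limit we write, here and throughout,
\[
n=d-1,\qquad m=d-2.
\]
Let $L\subset\R^n$ be a random lattice of covolume one, distributed according to Siegel's probability measure. For a convex body $K\subset\R^n$ set $P(K)=\PP(K+L\neq\R^n)$. Marklof's formula is
\[
\Psi_d(R)=P(R\Delta),\qquad \Delta=\{x\in\R_{\geq0}^n: x_1+\dots+x_n\leq1\}.
\]
Since $\vol(R\Delta)=R^n/n!$, we have $\Psi_d(R)=1$ for $R<n!^{1/n}$.

Ustinov \cite{Us} determined $\Psi_3$ explicitly, and Li \cite{Li} proved that $\Psi_d(R)\ll_dR^{-n}$. The latter bound was refined as follows.

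\begin{thm}[Str\"ombergsson {\cite[Thm.\ 2]{St}}]\label{OLD}
For fixed $d\geq3$ and all sufficiently large $R$,
\[
\Psi_d(R)-\frac d{2\zeta(d-1)}R^{-(d-1)}\asymp_d R^{-d-\frac1{d-2}}.
\]
\end{thm}

For large $d$, Str\"ombergsson showed that $\Psi_d(\alpha\, n!^{1/n})$ is exponentially small when $\alpha>1.757$. Ordentlich, Regev and Weiss \cite{ORW} extended this to every $\alpha>1$, by proving that $P(K)\ll e^{-cv/n^2}$ for convex bodies of volume $v$ with $n^2\ll v\ll n^3$. (The density attainable by \emph{some} lattice has since been lowered; cf.\ \cite{LL}, \cite{OA}.) These estimates are far from the main term in Theorem \ref{OLD}, which has size $e^{-n\log n+O(n)}$ when $R\asymp n$. In \cite[Remark 1]{St} Str\"ombergsson asked for a good bound on $\Psi_d(R)$ which is uniform in $d$ and $R$ and unites the two regimes.

Our main result answers this with an asymptotic formula. For $0<\tau<1$ set
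\begin{equation}\label{PHI}
\Phi(\tau)=\max_{a\geq0}\,\log\biggl\{\frac{\Gamma(1+a)^2}{\Gamma(1+2a)}\Bigl(\frac{(1+2a)\tau}{a}\Bigr)^{2a}\biggr\},
\end{equation}
where the expression in braces is $1$ at $a=0$. This function is positive and increasing, and
\begin{equation}\label{PHIAS}
\Phi(\tau)=\frac{2\tau}e+O(\tau^2)\quad(\tau\to0),\qquad
\Phi(\tau)=\frac12\log\frac{\pi e}{4(1-\tau)}+o(1)\quad(\tau\to1).
\end{equation}

\begin{thm}\label{MAIN}
There is an absolute constant $C$ such that, for all $d\geq3$ and all $R\geq(d-1)!^{\frac1{d-1}}+C\log d$,
\begin{equation}\label{MAINRES}
\Psi_d(R)=\frac d{2\zeta(d-1)}R^{-(d-1)}\exp\Bigl\{d\,\Phi(\tau)+O\Bigl(\frac{\tau\log d}{1-\tau}\Bigr)\Bigr\},
\end{equation}
where $\tau=\bigl((d-1)!/R^{d-1}\bigr)^{1/(d-2)}$. The implied constant is absolute.
\end{thm}

For fixed $d$ the error term has the same order as the one in Theorem \ref{OLD}. By \eqref{PHIAS}, the exponent equals $(1+O(1/\log d))\,d\,\Phi(\tau)$ throughout the stated range. We record two special cases.

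\begin{cor}
Let $d\to\infty$.

\textup{(i)} For every fixed $\alpha>1$,
\[
\Psi_d\bigl(\alpha(d-1)!^{\frac1{d-1}}\bigr)=\frac{d^{O_\alpha(1)}}{d!}\Bigl(\frac{e^{\Phi(1/\alpha)}}\alpha\Bigr)^d.
\]

\textup{(ii)} For $R=R(d)$ in the range of Theorem \ref{MAIN}, the ratio of $\Psi_d(R)$ to $\frac d{2\zeta(d-1)}R^{-(d-1)}$ tends to $1$ if and only if $R/d^2\to\infty$. If $R/d^2\to c\in(0,\infty)$, it tends to $\exp(2e^{-2}/c)$.
\end{cor}

In Section \ref{SIMPLEXSEC} we deduce Theorem \ref{MAIN} from a result on general convex bodies. Let $K\subset\R^n$ have volume $v$, and let $X$ be uniformly distributed in $K$. For $w\neq0$ let $W(w)=\max_Kw\cdot x-\min_Kw\cdot x$, and let $\varphi_w$ be the density on $[0,1]$ of $(w\cdot X-\min_Kw\cdot x)/W(w)$. For $u>0$ set
\begin{gather*}
\lambda_u(w)=\bigl|\{t: v\varphi_w(t)\geq u\}\bigr|,\qquad W_u(w)=\lambda_u(w)W(w),\\
F_K(u)=\vol\{w:W_u(w)<1\}.
\end{gather*}
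Thus $W_u$ is the width which remains when the thin slices of $K$ are discarded. We always write $\tau=v^{-1/m}$; for $K=R\Delta$ this agrees with the notation above.

\begin{thm}\label{GENERAL}
There are absolute constants $n_0,C_1,C_2$ such that, for $n\geq n_0$ and every convex body $K\subset\R^n$ of volume $v\geq n^{C_2}$,
\begin{equation}\label{SANDWICH}
\Bigl(1-\frac\tau n\Bigr)F_K(\tfrac14)\leq2\zeta(n)P(K)\leq\Bigl(1+\frac\tau n\Bigr)F_K(n^{C_1}).
\end{equation}
Moreover, with an absolute implied constant,
\begin{equation}\label{ORDER}
P(K)=e^{O(n)}\,v^{-1}\bigl(n\min(n,\log v)\bigr)^{-n/2}.
\end{equation}
\end{thm}

So for sufficiently large polynomial volume, the exponential bound of \cite{ORW} is replaced by the true order $n^{-n/2+o(n)}$. Theorem \ref{GENERAL} is proved in Sections \ref{DUALSEC} and \ref{COVSEC}.

Finally we return to fixed $d$. For $y\in(0,1)^m$ put $\bar y=(1-y_1,\ldots,1-y_m)$ and $\Sigma_y=\{z\in\R^m_{\geq0}:y\cdot z\leq1\}$. Given a lattice $L'\subset\R^m$ and $b\in\R^m/L'$, let $\delta(y,L',b)$ be the supremum of $s+s'$ over all $s,s'\geq0$ and $z\in\R^m$ such that
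\[
(z+s\Sigma_y)\cap L'=\emptyset\qquad\text{and}\qquad(z+s'\Sigma_{\bar y})\cap(L'+b)=\emptyset .
\]
Set $c_d=n\,\E\delta$, where $y$ and $b$ are uniform and $L'$ is a random lattice of covolume one. In Section \ref{SECONDSEC} we prove:

\begin{thm}\label{SECOND}
For fixed $d\geq3$ we have $0<c_d<\infty$ and, as $R\to\infty$,
\[
\Psi_d(R)=\frac d{2\zeta(d-1)}\Bigl(R^{-(d-1)}+(c_d+o(1))R^{-d-\frac1{d-2}}\Bigr).
\]
Furthermore $c_d=2e^{-2}d^2+O(d\log d)$.
\end{thm}

\begin{remark}
The constant $C$ in Theorem \ref{MAIN} cannot be smaller than $1/e$. Indeed, $R^n/n!=n/10$ corresponds to $R=n!^{1/n}+(e^{-1}+o(1))\log d$. At this volume the mean density of uncovered points is $(1+o(1))e^{-n/10}$, by Rogers \cite{R58} (cf.\ \cite[Sec.\ 2.2]{ORW}). Hence $\Psi_d(R)\gg e^{-n/10}$, whereas \eqref{MAINRES} would give $n^{-n/2+o(n)}$. We do not determine the best $C$, or the behavior of $\Psi_d$ in the remaining window of length $O(\log d)$. Nor do we treat uniformity in the expansion factor of the domain.
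\end{remark}

\section{Non-covering lattices have short dual vectors}\label{DUALSEC}

In Sections \ref{DUALSEC}--\ref{SIMPLEXSEC} all implied constants are absolute, and $n$ exceeds a suitable absolute constant unless we say otherwise. We write $L^*$ for the dual lattice, which has the same distribution as $L$. The goal of this section is the following probabilistic version of the flatness theorem.

\begin{prop}\label{FLAT}
There is an absolute constant $B$ with the following property. If $K$ has volume $v\geq n^B$, then there is a Borel set $S=-S\subset\R^n\setminus\{0\}$ such that
\[
\vol S\leq v^{-1}\Bigl(\frac{B\log n}n\Bigr)^{n/2},\qquad W\leq n^B\ \text{ on }S,
\]
and
\[
\PP\bigl(K+L\neq\R^n\text{ and $S$ contains no primitive vector of }L^*\bigr)\leq n^{-6n}.
\]
\end{prop}

\subsection{Preliminaries}
The \emph{index} of a linearly independent tuple in $L$ is the index of the group it generates in the intersection of $L$ with its real span. We use the mean value formula of Siegel \cite{Si} and Rogers \cite{R55} in the following form. Let $1\leq r<n$, and let $H$ be integrable on $(\R^n)^r$. Then the expected sum of $H$ over the independent $r$-tuples of index $j$ is $\gamma_r(j)\int H$, where
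\begin{equation}\label{SIEGEL}
\gamma_r(j)\leq j^{r-n},\qquad\sum_{j\geq1}\gamma_r(j)=1.
\end{equation}
Explicitly, $\gamma_r(j)=j^{-n}s_r(j)/\prod_{i=0}^{r-1}\zeta(n-i)$, where $s_r(j)\leq j^r$ counts the subgroups of index $j$ in $\Z^r$.

Given $L$, let $\xi$ be uniform in $\R^n/L$. The density of points not covered by $K+L$ is then $\epsilon(K,L)=\PP(K\cap(L+\xi)=\emptyset\mid L)$. We recall an observation of Rogers \cite{R59}: for every integer $l\geq1$,
\begin{equation}\label{TRICK}
K+L\neq\R^n\quad\Longrightarrow\quad\epsilon\bigl(\tfrac l{l+1}K,L\bigr)\geq(l^n+1)^{-1}.
\end{equation}
To see this, put $K'=\frac l{l+1}K$ and $\epsilon=\epsilon(K',L)$. The image of $l^{-1}K'$ in $\R^n/L$ has measure at least $l^{-n}(1-\epsilon)$. If this exceeds $\epsilon$, then every set $x-l^{-1}K'$ meets $K'+L$, so that $K+L=\R^n$.

Let $P_n^*(v)$ be the supremum of $P(K)$ over convex bodies in $\R^n$ of volume at least $v$. By Siegel's formula, the number of points of $L+\xi$ in $\frac12K$ has mean and variance $2^{-n}\vol K$. Chebyshev's inequality and \eqref{TRICK} with $l=1$ therefore give
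\begin{equation}\label{CHEB}
P_n^*(v)\leq2^{n+1}/v\qquad\text{for all }n\geq2.
\end{equation}

\subsection{A crude moment bound}
For a random variable $Y$ we write $\|Y\|_k=(\E|Y|^k)^{1/k}$.

\begin{lem}\label{CRUDE}
Let $H\geq0$ be a Borel function on $\R^n$, and let $Y$ be either $\sum_{x\in L\setminus\{0\}}H(x)$ or $\sum_{x\in L+\xi}H(x)$. Then
\[
\|Y\|_k\ll n^2\max(\|H\|_1,\|H\|_\infty)\qquad(1\leq k\leq n/5).
\]
\end{lem}

\begin{proof}
First let $H$ be the indicator of a set $\Omega$ of volume at most $1$. It suffices to show that
\begin{equation}\label{TAIL}
\PP\bigl(\#(\Omega\cap L\setminus\{0\})\geq t\bigr)\leq2(n^2/t)^{n/4}\qquad(t\geq4n^2).
\end{equation}
Indeed, the affine case follows from the inequality
\[
\PP\bigl(\#(\Omega\cap(L+\xi))\geq t+1\bigr)\leq\int_\Omega\PP\bigl(\#((\Omega-x)\cap L\setminus\{0\})\geq t\bigr)\,dx .
\]

Put $r_0=\lfloor n/3\rfloor$, and suppose that $\Omega$ contains at least $t$ nonzero lattice points. If every subspace of dimension less than $r_0$ contains fewer than $t/2$ of them, then they form at least $(t/2)^{r_0}$ independent $r_0$-tuples. By \eqref{SIEGEL} this has probability at most $(2/t)^{r_0}$.

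Otherwise at least $t/2$ of the points span a subspace of some dimension $r<r_0$. By Lee, Paat, Stallknecht and Xu \cite{LPSX}, a spanning set of nonzero vectors in $\Z^r$ whose $r\times r$ determinants are at most $j$ in absolute value has at most $(r^2+r)j^2$ elements. Hence $\Omega$ contains an independent $r$-tuple of index at least $\sqrt t/n\geq2$. By \eqref{SIEGEL} this has probability at most
\[
\sum_{j\geq\sqrt t/n}\ \sum_{r<r_0}j^{r-n}\leq(\sqrt t/n)^{-n/2}.
\]
This proves \eqref{TAIL}.

For general $H$ we may assume $\max(\|H\|_1,\|H\|_\infty)=1$. For each $i\geq1$, divide $\{2^{-i}<H\leq2^{1-i}\}$ into $2^i$ parts of equal volume and select one part at random. The union $\Omega$ of the selected parts has volume at most $1$, and $H$ is at most twice the average of $1_\Omega$ over the selections. Now apply Minkowski's inequality.
\end{proof}

\subsection{Removing the large Fourier coefficients}
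We write $\hat f(w)=\int f(x)e^{-2\pi iw\cdot x}dx$. Beckner's inequality \cite{Be} states that $\|\hat f\|_q\leq(p^{1/p}q^{-1/q})^{n/2}\|f\|_p$ for $q\geq2$ and $\frac1p+\frac1q=1$. For a probability density $f$ it gives $\int|\hat f|^q\leq(e/q)^{n/2}\|f\|_\infty$. Taking $q=n/(2s)$, we obtain
\begin{equation}\label{BECKNER}
\vol\{|\hat f|>e^{-s}\}\leq(2e^2s/n)^{n/2}\|f\|_\infty\qquad(0<s\leq n/4).
\end{equation}

\begin{lem}\label{SPLIT}
Let $f\leq2/v$ be a smooth probability density supported in a convex body $K$ of volume $v\geq10$. Then $f=g+h$, where $g,h\in C_c^\infty(\R^n)$ are real and
\begin{gather*}
\|\hat g\|_\infty\leq e^{-n/200},\qquad\|g\|_1\leq e^{6n},\qquad\|g\|_2\leq1,\qquad\|g\|_\infty\leq1,\\
\|\hat h\|_1\leq e^{-n/2}/v,\qquad\|\hat h\|_\infty\leq2.
\end{gather*}
\end{lem}

\begin{proof}
By \eqref{BECKNER}, the bounded symmetric set $S_0=\{|\hat f|>e^{-n/100}\}$ has volume at most $e^{-0.9n}/v$. Let $f_0$ be the inverse Fourier transform of $\hat f1_{S_0}$. Let $\omega$ be the convolution of $1_{202K}$, of $1_{-200K}/\vol(200K)$, and of a smooth probability density supported in $-K$. This is a cutoff of de la Vall\'ee Poussin type: $\omega=1$ on $K$ and $\|\omega\|_1=202^nv$, while $\|\hat\omega\|_1\leq1.01^{n/2}\leq e^{n/200}$ by Cauchy--Schwarz and Plancherel.

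Set $h=f_0\omega$ and $g=f-h=(f-f_0)\omega$. Then
\[
\|\hat g\|_\infty\leq e^{-n/100}\|\hat\omega\|_1,\qquad\|\hat h\|_1\leq\vol(S_0)\|\hat\omega\|_1,\qquad\|h\|_1\leq\vol(S_0)\|\omega\|_1.
\]
The stated bounds follow from these, together with $\|\hat h\|_\infty\leq1+\|\hat g\|_\infty$, $\|h\|_\infty\leq\|\hat h\|_1$, $\|h\|_2^2\leq\|\hat h\|_1\|\hat h\|_\infty$ and $\|f\|_2^2\leq2/v$.
\end{proof}

\subsection{The main moment estimate}
For $g\in C_c^\infty(\R^n)$, Poisson summation gives
\[
Z_g:=\sum_{x\in L+\xi}g(x)-\int g=\sum_{w\in L^*\setminus\{0\}}\hat g(w)e^{2\pi iw\cdot\xi}.
\]
Put $\theta=10^{-4}$, and let $k$ be the largest even integer not exceeding $\theta n$.

\begin{lem}\label{MOMENT}
For $g$ as in Lemma \ref{SPLIT} we have $\|Z_g\|_k\ll n^2v^{-\theta}+e^{-n/1000}$.
\end{lem}

\begin{proof}
The average of $Z_g^k$ over $\xi$ is the sum of $\prod\hat g(w_i)$ over all nonzero $w_1,\ldots,w_k\in L^*$ with sum $0$. By Lemma \ref{CRUDE} this sum is absolutely integrable over $L$. Following Rogers \cite{R55}, we sort the tuples by their linear relations.

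The $k\times n$ matrix with rows $w_i$ has a rational column space, which meets $\Z^k$ in a primitive sublattice $\Lambda$ of some rank $r$. Let $A$ be a $k\times r$ matrix whose columns form a basis of $\Lambda$, and let $a_1,\ldots,a_k$ be its rows. The tuples belonging to $\Lambda$ are given bijectively by $w_i=a_iU$, where the rows of $U$ form an independent $r$-tuple in $L^*$. Hence \eqref{SIEGEL} gives
\[
\E Z_g^k=\sum_{r=1}^{k-1}b_r,\qquad b_r=\sum_{\rk\Lambda=r}I(\Lambda),\qquad I(\Lambda)=\int_{(\R^n)^r}\prod_{i=1}^k\hat g(a_iU)\,dU.
\]
Here $\Lambda$ runs over the primitive sublattices which are orthogonal to $(1,\ldots,1)$ and lie in no coordinate hyperplane.

\emph{Large ranks.} For $t>0$ put $g_t(x)=tg(t^{1/n}x)$, and define $f_t,h_t$ likewise. Since $\hat g_t(w)=\hat g(t^{-1/n}w)$, we have $\E Z_{g_t}^k=\sum_rb_rt^r$. For $t\leq v$, the $L^1$- and $L^\infty$-norms of both $f_t$ and $\hat h_t$ are at most $2$. Also
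\[
|Z_{g_t}|\leq1+\sum_{x\in L+\xi}f_t(x)+\sum_{w\in L^*\setminus\{0\}}|\hat h_t(w)|.
\]
So by Lemma \ref{CRUDE} the polynomial $\sum_rb_rv^rz^r$ is bounded on $[0,1]$ by $(C'n^2)^k$, with $C'$ absolute. By Bernstein's inequality for ellipses, a polynomial of degree at most $k$ which is bounded by $1$ on $[0,1]$ is bounded by $(3+\sqrt8)^k<6^k$ on the unit disc. Cauchy's estimate now gives
\begin{equation}\label{HIGH}
|b_r|\leq(6C'n^2)^kv^{-r}.
\end{equation}

\emph{Small ranks.} Let $r\leq\theta k$. We start with a general estimate. If an integer $k'\times r'$ matrix with rows $a_i'$ has an $r'\times r'$ minor of absolute value $D\neq0$, then for arbitrary $z_i\in\R^n$,
\begin{equation}\label{INV}
\Bigl|\int_{(\R^n)^{r'}}\prod_{i=1}^{k'}\hat g(a_i'U+z_i)\,dU\Bigr|\leq D^{-n}\|g\|_1^{k'-r'}\|g\|_\infty^{r'}\leq D^{-n}e^{6n(k'-r')}.
\end{equation}
Indeed, take the $r'$ arguments belonging to the minor as new variables, write the other factors as Fourier integrals, and apply Fourier inversion in each new variable.

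Let $D(\Lambda)$ be the largest absolute value of an $r\times r$ minor of $A$. We claim that
\begin{equation}\label{TWO}
|I(\Lambda)|\leq\min\bigl(e^{6nk}D(\Lambda)^{-n},\ e^{-nk/250}\bigr).
\end{equation}
The first bound follows from \eqref{INV}. For the second, choose a set $J$ of row indices maximizing $|J|-2\rk J$, and put $s=\rk J$. Comparison with the set of all rows gives $|J|-2s\geq k-2r$. Comparison with subsets gives $|J\setminus J'|\geq2(s-\rk J')$ for all $J'\subset J$. By Edmonds' base packing theorem \cite{Ed}, the latter condition implies that $J$ contains two disjoint linearly independent sets of size $s$.

Change the basis of $\Lambda$ so that the rows in $J$ vanish in the last $r-s$ columns. We first integrate the factors with $i\notin J$ over the last $r-s$ rows of $U$. There are at most $2(r-s)$ such factors, so by \eqref{INV} the result is at most $e^{6nr}$ in absolute value. In the remaining integral we apply Cauchy--Schwarz to the two independent sets, whose determinants are nonzero integers, and bound all other factors by $\|\hat g\|_\infty$. This yields
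\[
|I(\Lambda)|\leq e^{6nr}\|g\|_2^{2s}\|\hat g\|_\infty^{|J|-2s}\leq e^{6nr-n(k-2r)/200}\leq e^{-nk/250},
\]
which proves \eqref{TWO}.

Next we count the lattices $\Lambda$ of rank $r$ with $D(\Lambda)=D$. There are at most $2^k$ positions for a largest minor. The projection $\Lambda_0\subset\Z^r$ of $\Lambda$ to these coordinates has index $D$, which leaves at most $D^r$ choices. Each other coordinate is a linear functional on $\Lambda_0$, given by a point of $\Lambda_0^*$ which lies in $[-1,1]^r$ by Cramer's rule. There are at most $3^rD$ such points. So the count is at most $2^kD^r(3^rD)^{k-r}\leq e^{k^2}D^k$.

Using the second bound in \eqref{TWO} for $D\leq e^{14k}$ and the first for $D>e^{14k}$, we obtain
\[
|b_r|\leq e^{30k^2-nk/250}+e^{k^2+6nk-7nk}\leq2e^{-nk/1000}\qquad(r\leq\theta k).
\]
Together with \eqref{HIGH} for $r>\theta k$, this proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{FLAT}}
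Set $\eta=n^{-20/\theta}$ and $B=20/\theta^2$. The body $K'=\frac n{n+1}K$ has volume $v'\geq v/e$. Choose a smooth probability density $f\leq2/v'$ supported in $K'$ with $\|f-1_{K'}/v'\|_1\leq\eta/2$, and write $f=g+h$ by Lemma \ref{SPLIT}. Put
\[
S_1=\{w\neq0:|\hat f(w)|>\eta\},\qquad S=\bigcup_{j\geq1}j^{-1}S_1.
\]
The bound on $\vol S\leq\zeta(n)\vol S_1$ follows from \eqref{BECKNER}.

By Brunn's theorem $\varphi_w^{1/m}$ is concave on $[0,1]$. Hence $\varphi_w$ is unimodal and $1\leq\max\varphi_w\leq n$, so its total variation on $\R$ is at most $2n$. For $w\in S_1$ this gives
\[
\frac\eta2\leq\bigl|\hat\varphi_w\bigl(\tfrac n{n+1}W(w)\bigr)\bigr|\leq\frac{n+1}{\pi W(w)}.
\]
Thus $W\leq n^B$ on $S$.

Let $\mathcal G$ be the event that $S$ contains no primitive vector of $L^*$. On $\mathcal G$ we have $L^*\cap S_1=\emptyset$, and so
\[
|Z_h|\leq Y:=\sum_{w\in L^*\setminus(S_1\cup\{0\})}|\hat h(w)|.
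\]
Each term is at most $\eta+\|\hat g\|_\infty\leq2\eta$, and $\|\hat h\|_1\leq\eta$. Hence $\|Y\|_k\ll n^2\eta$ by Lemma \ref{CRUDE}. Also $\|Z_g\|_k\ll n^2\eta$ by Lemma \ref{MOMENT}. If $K'\cap(L+\xi)=\emptyset$, then $Z_g+Z_h=-1$. Since $k\geq\theta n/2$, Markov's inequality gives
\[
\E\bigl(1_{\mathcal G}\,\epsilon(K',L)\bigr)\leq\PP(|Z_g|+Y\geq1)\leq\bigl(O(n^2\eta)\bigr)^k\leq n^{-9n}.
\]
The proposition now follows from \eqref{TRICK} with $l=n$.\hfill$\square$

\section{The probability of not covering}\label{COVSEC}

In this section we prove Theorem \ref{GENERAL}. The concavity of $\varphi_w^{1/m}$ and the bound $\max\varphi_w\geq1$ imply
\begin{equation}\label{CONC}
\lambda_u(w)\geq1-(u/v)^{1/m}.
\end{equation}

\subsection{The size of $F_K(u)$}
Put $p=\min(n,\log v)$ and $V=v^{-1}(np)^{-n/2}$. The next lemma shows that \eqref{ORDER} follows from \eqref{SANDWICH}. It is a variant of the known comparison between floating bodies and centroid bodies; cf.\ \cite{PW}.

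\begin{lem}\label{SIZE}
If $v\geq n^2$ and $\frac14\leq u\leq\sqrt v$, then $F_K(u)=e^{O(n)}V$.
\end{lem}

\begin{proof}
Let $Y$ have density $\varphi=\varphi_w$, with maximum $M=\varphi(t_0)$. Let $l(s)$ be the length of the interval $\{\varphi\geq Me^{-s}\}$. Then $l$ is increasing, $l(s)/s$ is decreasing by log-concavity, and $1-e^{-1}\leq l(s)\leq1$ for $s\geq n$. Since $\log(Mv/u)\asymp\log v$, it follows that $\lambda_u(w)\asymp l(p)$.

We have $1=M\int_0^\infty e^{-s}l(s)\,ds\leq2Ml(p)$. At least half of $\{\varphi\geq Me^{-p}\}$ lies at distance at least $l(p)/4$ from $\E Y$, and this part has probability at least $e^{-p}/4$. Hence $\|Y-\E Y\|_p\gg l(p)$.

Conversely, with $s(t)=\log(M/\varphi(t))$ we have
\[
|t-t_0|\leq l(p)\max(1,s(t)/p)\leq2l(p)e^{s(t)/(2p)},
\]
while $\E e^{s(Y)/2}=\int\sqrt{M\varphi}\leq\int\varphi(\frac{t+t_0}2)\,dt=2$. Hence $\|Y-\E Y\|_p\leq2\|Y-t_0\|_p\ll l(p)$.

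We conclude that $W_u(w)\asymp\|w\cdot(X-\E X)\|_p$. The right hand side is the support function of the symmetric convex body $\mathcal Z_p$, the $L^p$-centroid body. For $2\leq p\leq n$ it is known that
\[
(\vol\mathcal Z_p)^{1/n}\asymp\sqrt{p/n}\;v^{1/n}.
\]
The lower bound is due to Lutwak, Yang and Zhang \cite{LYZ}. The upper bound is that of Paouris \cite[Thm.\ 6.2]{Pa}, combined with the boundedness of the isotropic constant \cite{KLe}. By the Santal\'o and Bourgain--Milman inequalities \cite{BM}, the polar body of $\mathcal Z_p$ has volume $e^{O(n)}n^{-n}/\vol\mathcal Z_p=e^{O(n)}V$.
\end{proof}

\subsection{Conditioning on a dual vector}
For $w\neq0$, define a random lattice $L_w$ as follows. Take a random lattice $L'\subset w^\perp$ of covolume $|w|$, and adjoin a point of the hyperplane $w\cdot x=1$ chosen uniformly modulo $L'$. Set $Q(w)=\PP(K+L_w\neq\R^n)$.

For a symmetric Borel set $S$, let $N_S$ be the number of pairs $\pm w$ of primitive vectors of $L^*$ in $S$. The standard decomposition of Haar measure (cf.\ \cite[Sec.\ 2.1]{St}) gives
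\begin{equation}\label{UNFOLD}
\E\bigl(N_S\,1_{K+L\neq\R^n}\bigr)=\frac1{2\zeta(n)}\int_SQ(w)\,dw.
\end{equation}
Distinct pairs are linearly independent. Hence for $n\geq3$, \eqref{SIEGEL} gives
\begin{equation}\label{BONF}
\E\bigl(N_S-1_{N_S\geq1}\bigr)\leq\E\binom{N_S}2\leq\tfrac18(\vol S)^2.
\end{equation}

\begin{lem}\label{QLEM}
The following hold for every $n\geq3$.

\textup{(i)} If $W_{1/4}(w)<1$, then $Q(w)=1$.

\textup{(ii)} If $W_u(w)\geq1$, then $Q(w)\leq(n+1)P_m^*\bigl(u/(10W(w))\bigr)$.

\textup{(iii)} If $x=W(w)>1$, then $Q(w)\leq20(n+1)x\bigl(2\tau x/(x-1)\bigr)^m$.
\end{lem}

\begin{proof}
We have $K+L_w\neq\R^n$ exactly when some translate of $K$ misses $L_w$. The lattice $L_w$ lies in the hyperplanes $w\cdot x\in\Z$. The slice of $K$ at relative height $t\in[0,1]$ has $m$-dimensional volume $|w|\,v\varphi_w(t)/W$, where $W=W(w)$.

(i) If $W<1$, then $K$ fits between two of the hyperplanes. Otherwise translate $K$ so that the hyperplanes avoid all slices with $v\varphi_w\geq\frac14$. At most $2W$ of them meet $K$, each in volume at most $|w|/(4W)$. Averaged over translations by $w^\perp/L'$, the number of lattice points in $K$ is then at most $\frac12$. So it vanishes for some translate.

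(ii) Let $K_t=K\cap\{w\cdot x=t\}$. There is an interval $[a,a+1]$ on which $\vol_mK_t\geq|w|u/W$. Put $t_i=a+i/n$ for $0\leq i\leq n$. Each $t\in[a,a+1]$ is a convex combination of some $t_i$, with weight at least $1-2/n$, and the endpoint farther from $t$. So $K_t$ contains a translate of $(1-2/n)K_{t_i}$.

Every translate of $K$ has one of these slices $K_t$ in a lattice hyperplane. Hence $K+L_w=\R^n$ as soon as each of the $n+1$ bodies $(1-2/n)K_{t_i}$, moved to $w^\perp$, gives a covering with $L'$. It remains to note that $(1-2/n)^m\geq\frac1{10}$.

(iii) By \eqref{CONC}, part (ii) applies with $u=v(1-1/x)^m$. Now use \eqref{CHEB}.
\end{proof}

\subsection{Bound from below}
Apply \eqref{UNFOLD} and \eqref{BONF} to $S=\{W_{1/4}<1\}$. By Lemma \ref{QLEM}(i),
\[
P(K)\geq\frac{F_K(\frac14)}{2\zeta(n)}-\frac{F_K(\frac14)^2}8.
\]
Lemma \ref{SIZE} gives $F_K(\frac14)\leq\tau/n$, and the first inequality in \eqref{SANDWICH} follows.

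\subsection{Bound from above}
Below, $o(n)$ is uniform in $K$. With $S$ as in Proposition \ref{FLAT}, formula \eqref{UNFOLD} gives
\[
P(K)\leq\frac1{2\zeta(n)}\int_SQ(w)\,dw+n^{-6n}.
\]
The trivial bound $Q\leq1$ already yields
\begin{equation}\label{FIRST}
P_n^*(n^B)\leq n^{-n/2+o(n)}.
\end{equation}
Put $C_1=B+2$ and $u_0=n^{C_1}$. By Lemma \ref{QLEM}(ii), and \eqref{FIRST} in dimension $m$,
\begin{equation}\label{QSMALL}
Q(w)\leq n^{-n/2+o(n)}\qquad\text{if }W_{u_0}(w)\geq1\text{ and }W(w)\leq2n.
\end{equation}

Assume $v\geq u_0^4$, and split $S$ into the three parts where
\[
W_{u_0}<1,\qquad W_{\sqrt v}<1\leq W_{u_0},\qquad W_{\sqrt v}\geq1.
\]
On the first part we use $Q\leq1$. The second has volume at most $e^{O(n)}V$ by Lemma \ref{SIZE}; there $W\leq2n$ by \eqref{CONC}, so \eqref{QSMALL} applies. On the third, Lemma \ref{QLEM}(ii) gives $Q\leq(n+1)P_m^*(v^{1/4})$, because $W\leq n^B$. Altogether,
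\begin{equation}\label{BOOT}
P(K)\leq\frac{F_K(u_0)}{2\zeta(n)}+n^{-n/2+o(n)}\bigl(V+v^{-1}P_m^*(v^{1/4})\bigr)+n^{-6n}.
\end{equation}

Inserting Lemma \ref{SIZE} and \eqref{FIRST} (in dimension $m$) into \eqref{BOOT}, we find that $P_n^*(v)\leq n^{o(n)}(np)^{-n/2}$ for $v\geq u_0^4$. Now let $C_2=16C_1$ and $v\geq n^{C_2}$. The bound just proved applies in dimension $m$ to the volume $v^{1/4}$, and gives $v^{-1}P_m^*(v^{1/4})\leq n^{o(n)}V$. So \eqref{BOOT} becomes
\[
P(K)\leq\frac{F_K(u_0)}{2\zeta(n)}+n^{-n/2+o(n)}V+n^{-6n}.
\]
If $v\leq n^{4n}$, then $V\geq n^{-5n}$ and $\tau\geq n^{-5}$. In this case Lemma \ref{SIZE} gives the second inequality in \eqref{SANDWICH}.

Finally let $v>n^{4n}$, so that $\tau<n^{-4}$. By the flatness theorem \cite{KLo}, if $K+L\neq\R^n$ then $W(w)\ll n^2$ for some primitive $w\in L^*$. Hence $2\zeta(n)P(K)\leq\int_{W\leq n^3}Q$. Note that $\vol\{W\leq x\}=x^nF_0$, where $F_0\leq F_K(u_0)$. On the set where $W_{u_0}\geq1$ we have $W\geq1$. There we use \eqref{QSMALL} if $W\leq1+24\tau$, and Lemma \ref{QLEM}(iii) otherwise. This gives
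\[
\frac{2\zeta(n)P(K)}{F_K(u_0)}\leq1+\tau n^{-n/2+o(n)}+n\int_{1+24\tau}^{n^3}\Bigl(\frac{3\tau x^2}{x-1}\Bigr)^mdx.
\]
The range $x\leq2$ contributes at most $24\tau2^{-m}$ to the integral. The range $x\geq2$ contributes at most $n^3(6\tau n^3)^m\leq6\tau n^6(6/n)^{m-1}$. So the right hand side is at most $1+\tau/n$, and Theorem \ref{GENERAL} is proved.\hfill$\square$

\section{The uniform formula for $\Psi_d(R)$}\label{SIMPLEXSEC}

In this section we prove Theorem \ref{MAIN}.

\subsection{The function $\Phi$}
With $\mathrm B$ denoting the beta function, the quantity maximized in \eqref{PHI} is
\[
(1+2a)\log(1+2a)+2a\log(\tau/a)+\log\mathrm B(1+a,1+a).
\]
Let $\nu_a$ be the probability measure on $[0,1]$ with density proportional to $t^a(1-t)^a$, and put $\kappa=\int\log t\,d\nu_a\leq-\log2$. The derivative in $a$ of the displayed quantity is $2\log(\tau e^\kappa(1+2a)/a)$. This is positive near $a=0$ and negative for $2a>\tau/(1-\tau)$. So a maximizer $a$ exists, and it satisfies $0<2a\leq\tau/(1-\tau)$ and
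\begin{equation}\label{CRIT}
\tau e^\kappa=\frac a{1+2a},\qquad\Phi(\tau)=\log(1+2a)-2a\kappa+\log\mathrm B(1+a,1+a).
\end{equation}
The last two terms together form the entropy of $\nu_a$, which is at most $0$. It follows that for $\tau<\tau'<1$,
\begin{equation}\label{LIP}
0<\Phi(\tau)\leq\frac\tau{1-\tau},\qquad0\leq\Phi(\tau')-\Phi(\tau)\leq\frac{\tau'}{1-\tau'}\log\frac{\tau'}\tau.
\end{equation}
As $\tau\to0$, \eqref{CRIT} gives $a=\tau/e+O(\tau^2)$ and $\Phi(\tau)=2a+O(a^2)$. As $a\to\infty$, the maximized quantity is $\frac12\log(\pi a)+1+2a\log\tau+o(1)$ by Stirling's formula. These two facts give \eqref{PHIAS}.

\subsection{Reduction to an integral over the cube}
For bounded $d$, Theorem \ref{MAIN} follows from Theorem \ref{OLD} and \eqref{LIP}, since $\Psi_d$ is positive and non-increasing. So let $d$ be large, and let $K=R\Delta$. The hypothesis on $R$ gives $v\geq n^{C/2}$.

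For almost every $w$, the $d$ values of $w\cdot x$ at the vertices of $K$ are distinct. There are $dn$ choices for the lowest and the highest vertex. After subtracting the lowest value, write the values as $0,xy_1,\ldots,xy_m,x$, with $x=W(w)$ and $y\in(0,1)^m$. In each of these $dn$ charts,
\begin{equation}\label{CHART}
dw=R^{-n}x^m\,dx\,dy.
\end{equation}
In barycentric coordinates one finds that $\varphi_w$ equals
\begin{equation}\label{SLICE}
\varphi_y(t)=n!\,\vol_m\{z\in\R_{\geq0}^m:\ y\cdot z\leq t,\ \ \bar y\cdot z\leq1-t\}.
\end{equation}
In particular $\lambda_u$ depends only on $y$, and
\[
F_K(u)=d\,R^{-n}J(u),\qquad J(u):=\int_{(0,1)^m}\lambda_u(y)^{-n}\,dy.
\]

Recall that $u_0=n^{C_1}$, and put
\[
\tau_-=(4n)^{-1/m}\tau,\qquad\sigma=(n^3u_0)^{1/m}\tau,\qquad\tau_+=e^{1/m}\sigma.
\]
Then $\log(\tau_\pm/\tau)=O(n^{-1}\log n)$. If $C$ is large enough, then $\tau_+\leq\sqrt\tau$, so that $1-\tau_+\geq\frac12(1-\tau)$. By Theorem \ref{GENERAL} and \eqref{LIP}, it therefore suffices to prove
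\begin{equation}\label{GOAL}
\log J(\tfrac14)\geq m\,\Phi(\tau_-),\qquad\log J(u_0)\leq d\,\Phi(\tau_+)+O(\tau\log n).
\end{equation}
We write $G(y)=(y_1\cdots y_m)^{1/m}$, and note that $G(y)+G(\bar y)\leq1$.

\subsection{Bound from below}
Dropping one constraint in \eqref{SLICE} gives $\varphi_y(t)\leq n(t/G(y))^m$, and likewise $\varphi_y(t)\leq n((1-t)/G(\bar y))^m$. Hence
\[
\lambda_{1/4}(y)\leq1-\tau_-\bigl(G(y)+G(\bar y)\bigr)\leq1-2\tau_-\sqrt{G(y)G(\bar y)}.
\]
For $a>0$ and $0\leq t<1$ we have $(1-t)^{-1}\geq(1+2a)^{1+2a}(t/(2a))^{2a}$. Therefore
\[
\lambda_{1/4}(y)^{-n}\geq\lambda_{1/4}(y)^{-m}\geq\Bigl((1+2a)^{1+2a}(\tau_-/a)^{2a}\Bigr)^m\prod_{i=1}^my_i^a(1-y_i)^a.
\]
Integrating over $y$ and maximizing over $a$ proves the first half of \eqref{GOAL}.

\subsection{Large slices of the simplex}

\begin{lem}\label{LARGE}
If $z\in\R_{>0}^m$ and $\sum z_i\leq1$, then $\varphi_y(y\cdot z)\geq n^{-3}(mG(z))^m$.
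\end{lem}

\begin{proof}
Put $t=y\cdot z$, $\alpha_i=y_iz_i/t$ and $\beta_i=(1-y_i)z_i/(1-t)$. Then $\sum\alpha_i=1$ and $\sum\beta_i\leq1$. By \eqref{SLICE},
\[
\varphi_y(t)=n!\,G(z)^m\vol\Omega,\qquad\Omega=\{\xi\in\R^m_{\geq0}:\alpha\cdot\xi\leq1,\ \beta\cdot\xi\leq1\}.
\]
Let the $\xi_i$ be independent exponential variables of mean $1$. The vector $(\alpha\cdot\xi,\,\beta\cdot\xi,\,m^{-1}\sum\xi_i)$ is log-concave, and its coordinates have variance at most $1$. After centering, it is thus the image of an isotropic log-concave vector of dimension at most $3$ under a linear map of norm at most $\sqrt3$. Such an isotropic vector has density $\gg1$ on the ball of radius $\frac19$ about the origin \cite[Thm.\ 5.14]{LV}.

So our vector lies within $1/m$ of its mean with probability $\gg m^{-3}$. On that event $\xi\in(1+1/m)\Omega$, and the density of $\xi$ is at most $e^{1-m}$. Hence $\vol\Omega\gg m^{-3}e^m$. Since $n!\geq n(m/e)^m$ and $n$ is large, the lemma follows.
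\end{proof}

\begin{lem}\label{MIDDLE}
Let $U_1,\ldots,U_d$ be independent and uniform in $[0,1]$, and let $z\in[0,1]^m$ be obtained by deleting the smallest and the largest of them. Then
\[
J(u_0)\leq\E\bigl(1-\sigma G(z)-\sigma G(\bar z)\bigr)^{-n-2}.
\]
\end{lem}

\begin{proof}
Write $y+s=(y_1+s,\ldots,y_m+s)$. Since $\sigma<1$, the function $\sigma G(y+s)-s$ attains its maximum over $s\geq0$. At a maximum point put $z_i^*=\sigma G(y+s)/(m(y_i+s))$. The derivative there is $\sum z_i^*-1$. Thus $\sum z_i^*\leq1$, with equality if $s>0$. It follows that $y\cdot z^*=\sigma G(y+s)-s$ and $mG(z^*)=\sigma$. By Lemma \ref{LARGE}, $v\varphi_y(y\cdot z^*)\geq u_0$.

The same argument applies to $\bar y$, and $\{v\varphi_y\geq u_0\}$ is an interval. Hence
\[
\lambda_{u_0}(y)\geq\min_{s,s'\geq0}T(s,s'),\qquad T(s,s')=1+s+s'-\sigma G(y+s)-\sigma G(\bar y+s').
\]
Here $T\geq1-\sigma>0$, and $T(s+r,s'+r')\leq T(s,s')+r+r'$ for $r,r'\geq0$. Integrating over the quadrant with corner at the minimum point, we get
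\[
\lambda_{u_0}(y)^{-n}\leq n(n+1)\int_0^\infty\!\!\int_0^\infty T(s,s')^{-n-2}\,ds\,ds'.
\]
Put $H=1+s+s'$, and substitute $z_0=s/H$, $z=(y+s)/H$, $z_n=(1+s)/H$. The Jacobian of this map is $H^{-n-2}$, and $T=H(1-\sigma G(z)-\sigma G(\bar z))$. Thus
\begin{equation}\label{ORDERED}
J(u_0)\leq n(n+1)\int\bigl(1-\sigma G(z)-\sigma G(\bar z)\bigr)^{-n-2}\,dz_0\,dz\,dz_n,
\end{equation}
the integral being over $0<z_0<z_1,\ldots,z_m<z_n<1$. This is the stated expectation.
\end{proof}

\subsection{Bound from above}
Let $\sigma_0\leq\frac14$ be a small absolute constant, to be chosen below.

Suppose first that $\sigma\geq\sigma_0$, so that $\tau\gg1$. Since $1-\sigma\gg1/n$, \eqref{ORDERED} shows that $J(u_0)$ is at most $n^{O(1)}$ times
\[
\int_{[0,1]^m}\bigl(1-\sigma G(z)-\sigma G(\bar z)\bigr)^{-n}dz=\sum_{i,j\geq0}\frac{(m+i+j)!}{m!\,i!\,j!}\,\sigma^{i+j}\,\mathrm B\Bigl(1+\frac im,1+\frac jm\Bigr)^m.
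\]
With $a=i/m$ and $b=j/m$, the multinomial coefficient is at most $((1+a+b)^{1+a+b}a^{-a}b^{-b})^m$. The function $\log\Gamma(1+a)-a\log a$ is concave, as its second derivative is $\sum_{l\geq1}(a+l)^{-2}-a^{-1}<0$. So the resulting bound on a term can only increase when $a$ and $b$ are replaced by their mean. Each term is therefore at most $(\sigma/\tau_+)^{i+j}e^{m\Phi(\tau_+)}$. The sum is $\ll m^2e^{m\Phi(\tau_+)}$, which gives \eqref{GOAL}.

Now suppose that $\sigma<\sigma_0$. On the quadrant $\alpha,\beta\leq0$, the function
\[
\Xi(\alpha,\beta)=-\log(1-\sigma e^\alpha-\sigma e^\beta)
\]
is increasing in each variable, and it and its derivatives of order at most two are $O(\sigma)$. In the notation of Lemma \ref{MIDDLE}, put
\[
\alpha=\frac1d\sum_i\log U_i,\qquad\beta=\frac1d\sum_i\log(1-U_i),\qquad M=\max_i\log\frac1{U_i(1-U_i)}.
\]
Then $\log G(z)\leq\alpha+2M/d$ and $\log G(\bar z)\leq\beta+2M/d$. Since $n+2=d+1$, we obtain
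\[
J(u_0)\leq\E\exp\bigl\{d\,\Xi(\alpha,\beta)+O(\sigma(1+M))\bigr\}.
\]

Let $a$ and $\kappa$ be as in \eqref{CRIT}, with $\sigma$ in place of $\tau$, and put $\rho=|\alpha-\kappa|+|\beta-\kappa|$. By \eqref{CRIT} and Taylor's formula,
\[
\Xi(\alpha,\beta)=\log(1+2a)+a(\alpha+\beta-2\kappa)+O\bigl(\sigma\min(\rho,\rho^2)\bigr).
\]
Again by \eqref{CRIT}, the exponential of $d$ times the first two terms is $e^{d\Phi(\sigma)}$ times the density of $\nu_a^{\otimes d}$. Writing $\E_a$ for expectation under this measure, we get
\[
J(u_0)\leq e^{d\Phi(\sigma)}\,\E_ae^{C'\sigma Y},\qquad Y=1+M+d\min(\rho,\rho^2),
\]
with $C'$ absolute.

Since $a\leq1$, the density of $\nu_a$ is uniformly bounded. Hence $\E_ae^{M/2}\ll d$. Also $\log U_i$ and $\log(1-U_i)$ are uniformly subexponential with mean $\kappa$. By Bernstein's inequality, $d\min(\rho,\rho^2)$ therefore exceeds $t$ with probability $O(e^{-ct})$. By Cauchy--Schwarz, $\E_ae^{c'Y}\ll d$ for some absolute $c'>0$.

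Choose $\sigma_0\leq c'/C'$. Jensen's inequality then gives $\E_ae^{C'\sigma Y}\leq e^{O(\sigma\log d)}$. As $\sigma\ll\tau$, this proves \eqref{GOAL}, and with it Theorem \ref{MAIN}.\hfill$\square$

\section{The second term for fixed $d$}\label{SECONDSEC}

We now prove Theorem \ref{SECOND}. Let $K=R\Delta$, and allow implied constants to depend on $d$. First let $d\geq4$, so that $m\geq2$.

By the flatness theorem, non-covering forces a primitive dual vector with $W(w)\leq x_0$, for some constant $x_0=x_0(d)>1$. In the coordinates \eqref{CHART}, $Q$ is a function of $(x,y)$, and $Q=1$ for $x<1$. So \eqref{UNFOLD} and \eqref{BONF} give
\begin{equation}\label{FIXED}
\Psi_d(R)=\frac{d\,R^{-n}}{2\zeta(n)}\Bigl(1+n\int_{(0,1)^m}\int_1^{x_0}Q\,x^m\,dx\,dy+O(\tau^m)\Bigr).
\end{equation}
Substitute $x=1+\tau r$. By Lemma \ref{QLEM}(iii) we have $Q\ll\min(1,r^{-m})$, which is integrable. It remains to find the limit of $Q$ for fixed $r$ and $y$.

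After a volume preserving affine change of coordinates, $w$ is the last coordinate, and $K$ has vertices $0$, $(0,x)$ and $(ce_i,xy_i)$ for $1\leq i\leq m$, where $c^mx=R^n$. Consecutive layers of $L_w$ are copies of $L'$ shifted by a uniform $b\in\R^m/L'$. The slice of $K$ at height $t$ is
\[
(c/x)\,\{z\in\R^m_{\geq0}:\ y\cdot z\leq t,\ \ \bar y\cdot z\leq x-t\}.
\]
Put $\delta_R=(c/x)(x-1)$, which tends to $n!^{1/m}r$. Let $R$ be large, and consider a translate of $K$ whose lowest lattice hyperplane lies at height $t\in[0,1)$.

If $t\leq x-1$, there are two lattice slices. They are $s\Sigma_y$ and $s'\Sigma_{\bar y}$, with $s=ct/x$ and $s+s'=\delta_R$. If $t>x-1$, there is one lattice slice, and it contains $\delta_R\Sigma_y$ or $\delta_R\Sigma_{\bar y}$. When this slice is free of lattice points, a small perturbation of the translation gives a configuration as in the definition of $\delta$, with $s'=0$ or $s=0$.

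Thus non-covering implies $\delta\geq\delta_R$, and it is implied by $\delta>\delta_R$. Hence $Q\to\PP(\delta>n!^{1/m}r\mid y)$ for almost all $r$. By dominated convergence $\E\delta<\infty$, and the bracket in \eqref{FIXED} equals
\[
1+n\,n!^{-1/m}\tau\,\E\delta+o(\tau)=1+(c_d+o(1))R^{-n/m}.
\]
This is the stated expansion. Since $\delta>0$ always, $c_d>0$.

For $d=3$ we have $L'=\Z$ and $\delta=1-\min(yb,(1-y)(1-b))$ for $0<b<1$, so $c_3=\frac{11}6$. The assertion is then the expansion $\Psi_3(R)=\frac9{\pi^2}R^{-2}+\frac{33}{2\pi^2}R^{-4}+o(R^{-4})$, which follows from Ustinov's formula (cf.\ \cite[Sec.\ 1]{St}).

Finally, let $R\to\infty$ in Theorem \ref{MAIN} and use \eqref{PHIAS}. This gives, with absolute implied constants,
\[
c_d=n!^{1/m}\bigl(2d/e+O(\log d)\bigr)=2e^{-2}d^2+O(d\log d),
\]
and the proof is complete.\hfill$\square$

\end{document}
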